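\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Rigidity without growth conditions]{A rigidity theorem without growth conditions for non-convex solutions of Hessian and Sum Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire solutions of $\sigma_k(D^2u)+\al\sigma_{k-1}(D^2u)=1$ in $\R^n$, where $\al\ge0$, with no assumption on their growth. We prove that an admissible solution is a quadratic polynomial under a pointwise condition which allows negative eigenvalues. In particular, every entire $m$-convex solution with $2m\ge n+k$ is quadratic. For $3\le k<n$, the earlier results without a growth condition required convexity, even when $\al=0$.
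\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with entire solutions of the Sum Hessian equation
\begin{equation}\label{1.1}
S_k(D^2u):=\sigma_k(D^2u)+\al\sigma_{k-1}(D^2u)=1\quad\text{in }\R^n .
\end{equation}
Here $2\le k\le n$, $\al\ge0$ is a constant, and $\sigma_j(D^2u)$ is the $j$-th elementary symmetric function of the eigenvalues $\la_1\ge\dots\ge\la_n$ of $D^2u$. The case $\al=0$ is the $k$-Hessian equation. For $\al=0$ and $k=n$, convex solutions are quadratic polynomials by the theorem of J\"orgens, Calabi and Pogorelov. For $k<n$, ellipticity alone does not in general give rigidity, as the examples of Warren \cite{W} and Liu--Ren \cite{LR} show.

Most rigidity theorems for $k\ge3$ assume the quadratic growth condition
\begin{equation}\label{1.2}
u(x)\ge c|x|^2-b,\qquad c>0.
\end{equation}
For $\al=0$, rigidity under \eqref{1.2} was proved by Bao--Chen--Guan--Ji \cite{BCGJ} for strictly convex solutions, by Li--Ren--Wang \cite{LRW} for $(k+1)$-convex solutions, and recently by Hu--Jiao \cite{HJ} for admissible solutions. For $\al>0$, Liu--Ren \cite{LR} proved it for $k$-convex solutions.

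Less is known without \eqref{1.2}. For the equation $\sigma_2=1$, Chang--Yuan \cite{CY} proved rigidity under an explicit negative lower bound for $D^2u$, and Shankar--Yuan \cite{SY} under any lower bound. Qiu--Yan--Zhou--Zhu \cite{QYZZ} extended the latter result to $\sigma_k/\sigma_l=1$ with $k-l\le2$. For $\sigma_k=1$ with $3\le k<n$, Zhou--Zhu \cite{ZZ} proved that \emph{convex} entire solutions are quadratic. Ren--Sun \cite{RS} treated convex solutions of Sum Hessian equations.

This leaves the question whether \eqref{1.2} can be dropped for non-convex solutions when $k\ge3$. We show that it can, in the following class. Write $\one=(1,\dots,1)$.

\begin{definition}\label{def}
A symmetric matrix with eigenvalues $\la_1\ge\dots\ge\la_n$ is \emph{$m$-convex} if $\sigma_j(\la)>0$ for $1\le j\le m$. It is \emph{admissible} if $S_j(\la)>0$ for $1\le j\le k$. An admissible matrix is \emph{nearly convex} if either $\la_n\ge0$, or
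\begin{equation}\label{1.3}
S_j(\la+\la_n\one)\ge0,\qquad j=1,\dots,k .
\end{equation}
A function has one of these properties if its Hessian has it at every point.
\end{definition}

Condition \eqref{1.3} says that all eigenvalues can be lowered by $|\la_n|$ without leaving the closure of the admissible set. Our main results are the following.

\begin{theorem}\label{th1}
Every nearly convex solution $u\in C^4(\R^n)$ of \eqref{1.1} is a quadratic polynomial.
\end{theorem}

\begin{theorem}\label{th2}
Let $m\le n$ and $2m\ge n+k$. Every $m$-convex solution $u\in C^4(\R^n)$ of \eqref{1.1} is a quadratic polynomial.
\end{theorem}

For instance, the growth condition in the theorem of Li--Ren--Wang can be removed when $k=n-2$. We also obtain a criterion in the form of a lower bound for the Hessian.

\begin{corollary}\label{cor}
An admissible solution $u\in C^4(\R^n)$ of \eqref{1.1} is a quadratic polynomial if
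\[
D^2u\ge-\Big(\sum_i\frac{\partial S_k}{\partial\la_i}\Big)^{-1}I\quad\text{in }\R^n .
\]
\end{corollary}

\begin{remark}
These results are a partial answer to the question above. We do not settle the case of all semiconvex solutions, nor that of all $k$-convex solutions with $\al>0$ considered in \cite{LR}. Remark \ref{limit} shows where our method stops.
\end{remark}

We use the Legendre--Lewy transform, as in \cite{CY,SY}. For $k=2$ the transformed equation is uniformly elliptic. For $k\ge3$ it is not, even on nearly convex matrices.

\begin{example}
Let $\al=0$, $3\le k<n$ and $0<s<\frac{n-k}{n-k+2}$. Take
\[
\la=(\underbrace{L,\dots,L}_{k-1},\varepsilon,\dots,\varepsilon,-s\varepsilon),
\]
where $L$ is large and $\varepsilon$, of order $L^{1-k}$, is chosen so that $\sigma_k(\la)=1$. Then \eqref{1.3} holds. For fixed $K>0$, the transformed operator has coefficients $(\la_i+K)^2\,\partial\sigma_k/\partial\la_i$. They are of order $L$ for $i=1$ and of order $L^{k-1}$ for $i=n$.
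\end{example}

We therefore use the transformed equation only where $\la_n$ is close to its infimum. If this infimum is negative, the equation is uniformly elliptic there, and we show that the inverse of the shifted Hessian is a subsolution there. The weak Harnack inequality then controls $u$ at large scales, and a Pogorelov type estimate bounds $D^2u$. If the infimum is nonnegative, the known theorems for convex solutions apply.

Section 2 collects the preliminary facts. In Section 3 we prove the differential inequality, and in Section 4 the $C^2$ estimate. The rigidity results are proved in Section 5.

\section{Preliminary}

Let $\Sym(n)$ be the space of real symmetric $n\times n$ matrices, with the Hilbert--Schmidt norm. We write $P$ for $\sigma_k$ on $\Sym(n+1)$, and set
\[
\Gamma=\{X\in\Sym(n+1):\sigma_j(X)>0,\ 1\le j\le k\},\qquad \Pi=I_n\oplus0\in\Gamma .
\]
For $A\in\Sym(n)$ put $\hat A=A\oplus\al$. Then $S_j(A)=\sigma_j(\hat A)$, so $A$ is admissible if and only if $\hat A\in\Gamma$. We use the following standard facts \cite{G,CNS}.

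(i) $\Gamma$ is an open convex cone and a connected component of $\{P\ne0\}$. Its closure is $\{\sigma_j\ge0,\ 1\le j\le k\}$, and contains all positive semidefinite matrices. On $\Gamma$, $P^{1/k}$ is concave and $DP$ is positive definite.

(ii) For $E\in\Gamma$ and $X\in\Sym(n+1)$, we have $P(zE-X)=P(E)\prod_{j=1}^k(z-r_j)$ with real $r_j$. We call these the \emph{roots of $X$ relative to $E$}. They are all positive if and only if $X\in\Gamma$, and all nonnegative if and only if $X\in\overline\Gamma$. In particular $P(X+\sqrt{-1}E)\ne0$.

(iii) $|X|\le\tr X$ on $\overline\Gamma$, since $\sigma_1,\sigma_2\ge0$ there.

With $s=-\la_n(A)>0$, condition \eqref{1.3} reads
\begin{equation}\label{2.1}
\hat A-s\Pi\in\overline\Gamma .
\end{equation}

The first lemma is a form of the classical interlacing property of hyperbolic polynomials.

\begin{lemma}\label{lem2.1}
Let $E\in\Gamma$, and let $r_1,\dots,r_k$ be the roots of $Y\in\Sym(n+1)$ relative to $E$. There are linear functionals $\ell_1,\dots,\ell_k$ on $\Sym(n+1)$, nonnegative on $\overline\Gamma$, such that
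\[
\ell_j(E)=1,\qquad \ell_j(Y)=r_j,\qquad \sum_j\ell_j(X)=\frac{DP(E)X}{P(E)}\quad\text{for all }X.
\]
\end{lemma}

\begin{proof}
Consider the real rational function
\[
R_X(z)=\frac{DP(zE-Y)X}{P(zE-Y)} .
\]
It is linear in $X$, it vanishes at infinity, and its poles are among the $r_j$.

Let $X\in\Gamma$ and $\operatorname{Im}z>0$. By (ii), the polynomial $\zeta\mapsto P(zE-Y+\zeta X)$ has no zero with $\operatorname{Im}\zeta\ge0$. If $\zeta_1,\dots,\zeta_k$ are its zeros, then $R_X(z)=-\sum_i\zeta_i^{-1}$, so $\operatorname{Im}R_X(z)<0$. Hence every pole of $R_X$ is simple and has positive residue. Since $\Gamma$ spans $\Sym(n+1)$, we can write
\[
R_X(z)=\sum_{j=1}^k\frac{\ell_j(X)}{z-r_j}
\]
for every $X$, where the residue at a repeated root is divided equally among its indices. The $\ell_j$ are linear and nonnegative on $\overline\Gamma$.

We have $R_E=\sum_j(z-r_j)^{-1}$. Euler's identity gives $zR_E-R_Y=k$, so $R_Y=\sum_jr_j(z-r_j)^{-1}$. Finally, $zR_X(z)\to DP(E)X/P(E)$ as $z\to\infty$. These are the three identities.
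\end{proof}

\begin{lemma}\label{lem2.2}
Suppose that $X\in\overline\Gamma$ has a negative eigenvalue. Then any two nonzero linear functionals which are nonnegative on $\Gamma$ and vanish at $X$ are proportional.
\end{lemma}

\begin{proof}
If such a functional exists, then $X\in\partial\Gamma$ and $P(X)=0$. We claim that $\sigma_j(X)>0$ for $1\le j\le k-1$.

Suppose that $\sigma_j(X)=0$. Maclaurin's inequality gives $\sigma_{j+1}(X)=0$. So the $(n-j)$-th derivative of $g(t)=\det(tI+X)$ has a multiple zero at $0$. A multiple zero of the derivative of a real-rooted polynomial is a zero of the polynomial itself. Applying this repeatedly, we get $\sigma_i(X)=0$ for all $i\ge j$. Thus $g$ has nonnegative coefficients and no positive zero. This contradicts the existence of a negative eigenvalue, and proves the claim.

It follows that $\Gamma=\{P>0\}$ near $X$, and that $DP(X)I=(n+2-k)\sigma_{k-1}(X)>0$. So $\partial\Gamma$ is smooth at $X$, and has only one supporting hyperplane there.
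\end{proof}

\begin{lemma}\label{lem2.3}
Let $A$ be nearly convex, with $S_k(A)=1$ and $s=-\la_n(A)>0$. Then
\[
s\le1,\qquad |\hat A|\le ns^{1-k}.
\]
Consequently, if $s\ge s_0>0$, then $\hat A$ lies in a compact subset of $\Gamma$ depending only on $n,k,s_0$.
\end{lemma}

\begin{proof}
Let $x_1\le\dots\le x_k$ be the roots of $\hat A$ relative to $\Pi$. By \eqref{2.1}, $x_1\ge s$. Since $\binom nk x_1\cdots x_k=1$, we get $s\le1$ and $x_k\le s^{1-k}$. By (ii), $x_k\Pi-\hat A\in\overline\Gamma$. Hence (iii) gives $|\hat A|\le\tr\hat A\le nx_k$. The last assertion follows because $P(\hat A)=1$, while $P=0$ on $\partial\Gamma$.
\end{proof}

The next lemma rests on Schur's inequality for the extreme zeros of successive derivatives \cite{S}. We include its short proof.

\begin{lemma}\label{lem2.4}
If $m\le n$ and $2m\ge n+k$, then every $m$-convex matrix is nearly convex.
\end{lemma}

\begin{proof}
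Let $g$ be a real-rooted polynomial of degree at least $3$, and let $\xi_j$ be the smallest zero of $g^{(j)}$. The sequence $\xi_j$ is nondecreasing. We claim that
\begin{equation}\label{2.2}
\xi_2-\xi_1\ge\xi_1-\xi_0 .
\end{equation}
We may assume $\xi_0<\xi_1$, and normalize $\xi_0=-1$, $\xi_1=0$. Then $-1$ is a simple zero, and the other zeros $\rho_i$ of $g$ are positive. From $g'(0)=0$ we get $\sum\rho_i^{-1}=1$, so $\rho_i>1$. For $0\le x<1$, put $v_i=(\rho_i-x)^{-1}$ and $V=\sum v_i$. By the Cauchy--Schwarz inequality,
\[
V^2\le\sum\rho_iv_i^2=V+x\sum v_i^2 .
\]
Therefore
\[
\frac{g''(x)}{g(x)}=V^2-\sum v_i^2-\frac{2V}{1+x}\le V-\frac{2V}{1+x}<0 .
\]
So $\xi_2\ge1$, which is \eqref{2.2}.

Now let $A$ be $m$-convex. It is admissible because $m\ge k$ and $\al\ge0$. Suppose $s=-\la_n(A)>0$, so that $m<n$. Take $g(x)=\det(A-xI)$. Then $g^{(j)}(x)$ is a nonzero multiple of $\sigma_{n-j}(A-xI)$, and $A-xI$ is $(n-j)$-convex exactly when $x<\xi_j$. Thus $\xi_0=-s$ and $\xi_{n-m}>0$. By \eqref{2.2}, applied to the derivatives of $g$, the sequence $\xi_j$ is convex. Since $n-k\ge2(n-m)$,
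\[
\xi_{n-k}\ge\xi_{2(n-m)}\ge2\xi_{n-m}-\xi_0>s .
\]
Hence $A-sI$ is $k$-convex, which implies \eqref{1.3}.
\end{proof}

Finally, we state three known results.

\begin{lemma}[{\cite[Theorem 4.8]{CC}}]\label{harnack}
Let $\mathcal M^-$ be Pucci's minimal operator with fixed ellipticity constants. There are $p,C>0$ with the following property. If $h\ge0$ is continuous and $\mathcal M^-(D^2h)\le0$ in $\R^n$ in the viscosity sense, then for all $R>0$,
\[
\Big(\frac1{|B_R|}\int_{B_R}h^p\Big)^{1/p}\le C\inf_{B_R}h .
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 4.1]{CW}}]\label{pog}
Let $\Omega\subset B_1\subset\R^d$ be a domain, and let $u\in C^4(\overline\Omega)$ be a $k$-convex solution of $\sigma_k(D^2u)=1$. Let $\psi\in C^\infty(\overline\Omega)$ be $k$-convex, with $\psi>u$ in $\Omega$ and $\psi=u$ on $\partial\Omega$. Then
\[
(\psi-u)^4|D^2u|\le C\quad\text{in }\Omega,
\]
where $C$ depends only on $d$, $k$ and $\sup_\Omega(|Du|+|D\psi|)$.
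\end{lemma}

\begin{lemma}[\cite{CY} for $k=2$, \cite{ZZ} for $k\ge3$]\label{convex}
Let $2\le k\le d-1$. Every smooth convex solution of $\sigma_k(D^2u)=1$ in $\R^d$ is a quadratic polynomial.
\end{lemma}

\section{A differential inequality for the inverse Hessian}

We denote by $S_k^{ij}$ and $S_k^{ij,pq}$ the first and second derivatives of $S_k$ with respect to the matrix entries, and sum over repeated indices. The following inequality is an inverse convexity condition in the sense of Alvarez--Lasry--Lions \cite{ALL}. It is asserted only near the level $\la_n=-K$.

\begin{lemma}\label{lem3.1}
For every $K>0$ there is $\delta\in(0,K/2)$ with the following property. Let $A$ be nearly convex, with
\[
S_k(A)=1,\qquad -K\le\la_n(A)\le-K+\delta ,
\]
and put $G=(A+(K+\delta)I)^{-1}$. Then every $B\in\Sym(n)$ with $S_k^{ij}(A)B_{ij}=0$ satisfies
\begin{equation}\label{3.1}
S_k^{ij,pq}(A)B_{ij}B_{pq}+2S_k^{ij}(A)(BGB)_{ij}\ge0 .
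\end{equation}
\end{lemma}

\begin{proof}
We first bound the left hand side from below, for any $\delta>0$. Apply Lemma \ref{lem2.1} with $E=\hat A$ and $Y=B\oplus0$. Then $S_k(A+tB)=\prod_j(1+tr_j)$, and therefore
\begin{equation}\label{3.2}
\sum_jr_j=0,\qquad S_k^{ij,pq}B_{ij}B_{pq}=-\sum_jr_j^2 .
\end{equation}
Put $W=G^{-1}$, which is positive definite, and
\[
w_j=\ell_j(W\oplus\al)=1+(K+\delta)\ell_j(\Pi)\ge1 .
\]
For every real $t$, the matrix $W+2tB+t^2BGB=(W+tB)G(W+tB)$ is positive semidefinite. So is its direct sum with $\al$. Applying $\ell_j$, we obtain
\[
w_j+2tr_j+t^2\ell_j(BGB\oplus0)\ge0\quad\text{for all }t .
\]
Hence $\ell_j(BGB\oplus0)\ge r_j^2/w_j$. Summing over $j$ and using \eqref{3.2}, we get
\begin{equation}\label{3.3}
S_k^{ij,pq}B_{ij}B_{pq}+2S_k^{ij}(BGB)_{ij}\ge\sum_j\frac{2-w_j}{w_j}\,r_j^2 .
\end{equation}

Now suppose that the lemma fails. Then there are $\delta_\nu\to0$ and matrices $A_\nu,B_\nu$ as in the statement, with $|B_\nu|=1$, for which the right hand side of \eqref{3.3} is negative. By Lemma \ref{lem2.3}, the $\hat A_\nu$ stay in a compact subset of $\Gamma$. The corresponding functionals are nonnegative on a ball of fixed radius about $\hat A_\nu$, and equal $1$ at its center. So they are uniformly bounded.

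Passing to a subsequence, we obtain $A$, $B$ and functionals $\ell_j$, nonnegative on $\overline\Gamma$, such that
\[
\hat A\in\Gamma,\quad \la_n(A)=-K,\quad X:=\hat A-K\Pi\in\overline\Gamma,\quad |B|=1,\quad \ell_j(\hat A)=1 .
\]
With $r_j=\ell_j(B\oplus0)$ and $w_j=1+K\ell_j(\Pi)$, we also have
\begin{equation}\label{3.4}
S_k(A+tB)=\prod_j(1+tr_j),\qquad \sum_jr_j=0,\qquad \sum_j\frac{2-w_j}{w_j}\,r_j^2\le0 .
\end{equation}

Observe that $2-w_j=\ell_j(X)\ge0$. So $\ell_j(X)=0$ whenever $r_j\ne0$. The matrix $X$ has the negative eigenvalue $-2K$. By Lemma \ref{lem2.2} and the normalization $\ell_j(\hat A)=1$, all the $\ell_j$ with $r_j\neq0$ coincide. Hence the nonzero $r_j$ are all equal. Since their sum is zero, every $r_j$ vanishes.

By \eqref{3.4}, $P=1$ on the whole line $\hat A+t(B\oplus0)$. This line therefore lies in $\Gamma$, and so $\pm(B\oplus0)\in\overline\Gamma$. Then (iii) gives $B=0$, a contradiction.
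\end{proof}

Let $u$ be a nearly convex solution of \eqref{1.1} which is not convex. By Lemma \ref{lem2.3},
\[
K:=-\inf_{\R^n}\la_n(D^2u)\in(0,1] .
\]
Fix $\delta$ as in Lemma \ref{lem3.1}, and set
\begin{equation}\label{3.5}
W=D^2u+(K+\delta)I\ge\delta I,\qquad G=W^{-1},\qquad \mathcal E=\{\la_n(D^2u)<-K+\delta\} .
\end{equation}

\begin{lemma}\label{lem3.2}
For every constant vector $\xi\in\R^n$,
\[
S_k^{ij}(D^2u)\,\partial_{ij}\langle G\xi,\xi\rangle\ge0\quad\text{in }\mathcal E .
\]
\end{lemma}

\begin{proof}
Fix a point of $\mathcal E$. At this point put $\eta=G\xi$ and $B_{ij}=u_{ijp}\eta_p$. Differentiating \eqref{1.1} once and twice in the fixed direction $\eta$ gives
\[
S_k^{ij}B_{ij}=0,\qquad S_k^{ij}u_{ijpq}\eta_p\eta_q=-S_k^{ij,pq}B_{ij}B_{pq} .
\]
On the other hand,
\[
\partial_{ij}G=G(\partial_iW)G(\partial_jW)G+G(\partial_jW)G(\partial_iW)G-G(\partial_{ij}W)G .
\]
By the symmetry of third derivatives, $(\partial_iW)\eta=Be_i$. Thus
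\[
S_k^{ij}\partial_{ij}\langle G\xi,\xi\rangle=2S_k^{ij}(BGB)_{ij}+S_k^{ij,pq}B_{ij}B_{pq},
\]
which is nonnegative by Lemma \ref{lem3.1}.
\end{proof}

\section{$C^2$ estimates for nearly convex solutions}

In this section $u$ is again a nearly convex solution of \eqref{1.1} which is not convex, and we keep the notation \eqref{3.5}. Subtracting an affine function, we assume $u(0)=0$ and $Du(0)=0$. For any function $f$ we write $f_R(x)=R^{-2}f(Rx)$. Constants may depend on $u$, but not on $R$.

\begin{lemma}\label{lem4.1}
Along a sequence $R\to\infty$, the functions $u_R$ converge locally uniformly to a function $U$ with $D^2U\in L^\infty(\R^n)$. Along this sequence, $Du_R$ is locally uniformly bounded.
\end{lemma}

\begin{proof}
Let $w=u+\frac{K+\delta}2|x|^2$. Since $D^2w\ge\delta I$, the map $y=Dw(x)$ is a diffeomorphism of $\R^n$. The Legendre transform $v$ of $w$ satisfies
\[
v(0)=0,\qquad Dv(0)=0,\qquad 0<D^2v(y)=G(x)\le\delta^{-1}I .
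\]
Let $\mu(y)$ be the largest eigenvalue of $D^2v(y)$. Then $\sup\mu=\delta^{-1}$, and the image of $\mathcal E$ is $\mathcal E^*=\{\mu>(2\delta)^{-1}\}$.

We have $S_k^{ij}\partial_{ij}y_p=S_k^{ij}u_{ijp}=0$. So in the new coordinates the linearized operator has no first order term:
\[
S_k^{ij}\partial_{x_ix_j}=a^{pq}\partial_{y_py_q},\qquad a^{pq}=W_{pi}S_k^{ij}W_{jq} .
\]
On $\mathcal E$ we have $\la_n<-K/2$. By Lemma \ref{lem2.3}, $D^2u\oplus\al$ stays in a compact subset of $\Gamma$ there. Hence there is $c_0\in(0,1)$ such that
\begin{equation}\label{4.1}
c_0I\le(a^{pq})\le c_0^{-1}I,\qquad D^2v\ge c_0I\qquad\text{in }\mathcal E^* .
\end{equation}

Consider the continuous function
\[
h=\delta^{-1}-\max\{\mu,(2\delta)^{-1}\},\qquad \inf_{\R^n}h=0 .
\]
We claim that $\mathcal M^-(D^2h)\le0$ in all of $\R^n$, with ellipticity constants $c_0,c_0^{-1}$. Let $\varphi\in C^2$ touch $h$ from below at $y_0$. There are two cases.

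\textbf{Case 1:} $y_0\notin\mathcal E^*$. Then $h$ attains its maximum at $y_0$, so $D^2\varphi(y_0)\le0$.

\textbf{Case 2:} $y_0\in\mathcal E^*$. Let $\xi$ be a unit eigenvector of $D^2v(y_0)$ for the eigenvalue $\mu(y_0)$. Then $\varphi$ also touches $\delta^{-1}-\langle D^2v\,\xi,\xi\rangle$ from below at $y_0$. By Lemma \ref{lem3.2}, $a^{pq}\varphi_{pq}(y_0)\le0$.

In both cases $\mathcal M^-(D^2\varphi(y_0))\le0$, which proves the claim. Since $h=(2\delta)^{-1}$ outside $\mathcal E^*$, Lemma \ref{harnack} gives
\begin{equation}\label{4.2}
\frac{|B_R\setminus\mathcal E^*|}{|B_R|}\le\Big(2\delta C\inf_{B_R}h\Big)^p\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}

We have $0\le D^2v_R\le\delta^{-1}I$. So along a sequence, $v_R$ converges locally in $C^1$ to a function $v_\infty$. By \eqref{4.1} and \eqref{4.2}, in each fixed ball $D^2v_R\ge c_0I$ outside a set whose measure tends to zero. Hence
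\[
c_0I\le D^2v_\infty\le\delta^{-1}I
\]
in the sense of distributions. In particular $v_\infty\ge c_0|y|^2/2$.

Given $\rho>0$, choose $T>4\rho/c_0$. For large $R$ in our sequence, $v_R\ge c_0T^2/4$ on $\partial B_T$. By convexity and $v_R(0)=0$, it follows that $v_R(y)>\rho|y|$ for $|y|\ge T$. So for $|x|\le\rho$, the supremum in
\[
w_R(x)=\sup_y\,(x\cdot y-v_R(y))
\]
is attained in $B_T$. Therefore $|Dw_R|\le T$ in $B_\rho$, and $w_R$ converges uniformly in $B_\rho$ to the Legendre transform $w_\infty$ of $v_\infty$. Since $\delta I\le D^2w_\infty\le c_0^{-1}I$, the lemma holds with $U=w_\infty-\frac{K+\delta}2|x|^2$.
\end{proof}

Next we use $U$ to build a comparison function for the Pogorelov type estimate.

\begin{lemma}\label{lem4.2}
The Hessian $D^2u$ is bounded in $\R^n$.
\end{lemma}

\begin{proof}
For $z=(x,t)\in\R^{n+1}$, put
\[
\tilde u_R(z)=u_R(x)+\frac\al2t^2,\qquad \tilde U(z)=U(x)+\frac\al2t^2 .
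\]
Each $\tilde u_R$ is a $k$-convex solution of $\sigma_k=1$. By (i), the set $\mathcal C=\{X\in\Gamma:P(X)\ge1\}$ is closed and convex. So the Hessian of any mollification of $\tilde u_R$ takes values in $\mathcal C$. Letting $R\to\infty$ along the sequence of Lemma \ref{lem4.1}, we get the same for the mollifications $\tilde U^\varepsilon$ of $\tilde U$.

The Hessians $D^2\tilde U^\varepsilon$ are also bounded independently of $\varepsilon$. Thus they lie in a fixed compact subset of $\Gamma$. Hence there is $c>0$, independent of $\varepsilon$, such that
\[
\psi=\tilde U^\varepsilon+c\Big(\frac12-|z|^2\Big)
\]
is $k$-convex.

Fix $\varepsilon$ so small that $|\tilde U^\varepsilon-\tilde u_R|\le c/8$ in $\overline B_1\subset\R^{n+1}$ for all large $R$ in the sequence. Then
\[
\psi-\tilde u_R\ge\frac c8\ \text{ in }B_{1/2},\qquad \psi-\tilde u_R<0\ \text{ on }\partial B_1 .
\]
We apply Lemma \ref{pog} in the component of $\{\psi>\tilde u_R\}\cap B_1$ which contains $B_{1/2}$. The gradients are uniformly bounded by Lemma \ref{lem4.1}, so $|D^2\tilde u_R|\le C$ in $B_{1/2}$. This means $|D^2u|\le C$ in $B_{R/2}\subset\R^n$. Letting $R\to\infty$ proves the lemma.
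\end{proof}

\section{The rigidity theorems}

\textbf{Proof of Theorem \ref{th1}.} Since $u$ is admissible and of class $C^4$, it is smooth by elliptic regularity. The function $\tilde u(x,t)=u(x)+\frac\al2t^2$ is a $k$-convex solution of $\sigma_k=1$ in $\R^{n+1}$. We consider two cases.

\textbf{Case A:} $u$ is convex. Then $\tilde u$ is convex, and it is quadratic by Lemma \ref{convex} with $d=n+1$.

\textbf{Case B:} $u$ is not convex. By Lemma \ref{lem4.2}, $D^2\tilde u$ takes values in a compact convex subset of $\Gamma$. On this set $P^{1/k}$ is concave and uniformly elliptic. The Evans--Krylov estimate \cite{CC} gives, for some $\gamma\in(0,1)$,
\[
[D^2\tilde u]_{C^\gamma(B_R)}\le CR^{-\gamma}\sup_{\R^{n+1}}|D^2\tilde u| .
\]
Letting $R\to\infty$, we see that $D^2u$ is constant. \qed

\medskip
\textbf{Proof of Theorem \ref{th2}.} By Lemma \ref{lem2.4}, $u$ is nearly convex. So Theorem \ref{th1} applies. \qed

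\medskip
\textbf{Proof of Corollary \ref{cor}.} Let $A=D^2u$ at a point where $s=-\la_n>0$. Let $0<x_1\le\dots\le x_k$ be the roots of $\hat A$ relative to $\Pi$. Then $S_k(A-tI)=\prod_j(1-t/x_j)$, and so
\[
\sum_iS_k^{ii}=\sum_j\frac1{x_j}\ge\frac1{x_1} .
\]
The hypothesis gives $s\le x_1$, which is \eqref{2.1}. Hence $u$ is nearly convex, and Theorem \ref{th1} applies. \qed

\begin{remark}\label{limit}
Inequality \eqref{3.1} fails on larger cones. Let $\al=0$ and $3\le k<m<n$. By homogeneity we may ignore the normalization $\sigma_k=1$. For $0<K<\frac{n-m}{m-k+1}$, take
\[
A=\operatorname{diag}(\underbrace{L,\dots,L}_{k-1},1,\dots,1,-K),\qquad
B=\operatorname{diag}(\underbrace{\tau L,\dots,\tau L}_{k-1},1,\dots,1,0),
\]
with $\tau$ determined by $\sigma_k^{ij}B_{ij}=0$. The matrix $A$ is $m$-convex for large $L$. Put $q=n-k-K$. As $L\to\infty$, we have $\tau\to\tau_0=-\frac{n-k}{(k-1)q}$, and $L^{1-k}$ times the left hand side of \eqref{3.1} tends to
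\[
(k-1)q\tau_0^2\left[\frac{2(k-1)q}{(n-k)(1+K+\delta)}-(k-2)\right].
\]
If $2(k-1)(m-k)<(k-2)(n-k)$ and $K$ is close to its upper limit, this is negative for every $\delta>0$. In particular, for $(k+1)$-convex solutions with $k\ge5$, the range $n\le k+2$ given by Theorem \ref{th2} cannot be enlarged by means of \eqref{3.1}. This is a limit of the method, not a counterexample to rigidity.
\end{remark}

\end{document}
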